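\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dm}{\delta_{\min}^{\alpha}}
\allowdisplaybreaks

\begin{document}
\title[Sharp metric bounds for minimal gaps]{Sharp metric bounds for minimal gaps in terms of the difference set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\dm(N)$ be the minimal gap of $a_1\alpha,\dots,a_N\alpha$ mod 1, where the $a_n$ are distinct positive integers, and let $C_N$ be the size of the difference set of $\{a_1,\dots,a_N\}$. Aistleitner, El-Baz and Munsch proved that $\dm(N)\le 1/C_N$ infinitely often, for almost all $\alpha$. We find the optimal form of this theorem: the numerator $1$ can be replaced, for all sequences, by a non-increasing function $h(N)$ if and only if $\sum h(N)/(N\log N)$ diverges. This answers a question of Hauke-Treuer and Munsch. We also prove that almost surely $\dm(N)\le(\log N)^{1+\ve}/C_N$ for all large $N$, where the best known exponent was $2+\ve$, and we show that the exponent $1$ cannot be lowered. The last statement disproves a conjecture of Aistleitner, El-Baz and Munsch.
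\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a sequence $(a_n)_{n\ge1}$ of distinct positive integers and $\alpha\in[0,1]$, put
$$
\dm(N)=\min_{1\le m<n\le N}\|(a_n-a_m)\alpha\|,\qquad A_N=\{a_1,\dots,a_N\},\qquad C_N=|A_N-A_N|,
$$
where $\|\cdot\|$ is the distance to the nearest integer. Rudnick \cite{rud} estimated $\dm(N)$ for almost all $\alpha$ by means of the additive energy of $A_N$. Aistleitner, El-Baz and Munsch \cite{aem} showed that $C_N$ is the more accurate parameter. Their main theorem says that for a strictly increasing sequence and almost all $\alpha$,\footnote{We write $\log_2x=\log\log x$ and so on, and every logarithm is replaced by $1$ when it is smaller than $1$. Lebesgue measure is denoted by $\lambda$, and $p$ is always a prime.}
\begin{equation}\label{aem}
\dm(N)\le\frac1{C_N}\qquad\text{for infinitely many }N,
\end{equation}
while $\dm(N)\ge 1/(C_N\log N(\log_2N)^{1+\ve})$ for all large $N$. It also gives \eqref{aem} with the numerator $\log_2a_N/(\log N\log_2N)$, which is better for slowly growing sequences. In addition they proved $\dm(N)\le N^\ve/C_N$ for all large $N$, and conjectured that for every $\ve>0$ and almost all $\alpha$
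\begin{equation}\label{conj}
\dm(N)\le\frac{(\log N)^\ve}{C_N}\qquad\text{for all sufficiently large }N.
\end{equation}

Recently Hauke-Treuer and Munsch \cite{htm} obtained \eqref{conj} with the numerator $(\log N)^{2+\ve}$, and for increasing sequences also with $(\log N)^{1+\ve}\log_2a_N$. They showed moreover that for an arbitrary sequence $(z_n)$ of distinct integers the rate in $\|z_n\alpha\|\le1/n$ cannot be improved by any factor tending to infinity. Such an improvement of \eqref{aem} must therefore use the additive structure of a difference set, and they asked whether this is possible. Our first theorem determines exactly how much can be gained.

\begin{thm}\label{th1}
For a non-increasing function $h:\mathbb N\to(0,\infty)$, consider the series
\begin{equation}\label{series}
\sum_{N=1}^\infty\frac{h(N)}{N\log N}.
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{series} diverges, then for every sequence of distinct positive integers and almost all $\alpha$,
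$$
\dm(N)\le\frac{h(N)}{C_N}\qquad\text{for infinitely many }N.
$$
\item There is a strictly increasing sequence of positive integers, independent of $h$, such that whenever \eqref{series} converges, almost all $\alpha$ satisfy
$$
\dm(N)>\frac{h(N)}{C_N}\qquad\text{for all sufficiently large }N.
$$
\end{enumerate}
\end{thm}

\begin{rmks}
\begin{enumerate}[(i)]
\item For example, \eqref{aem} always holds with $1/(C_N\log_2N\log_3N)$ on the right, and can fail with $1/(C_N\log_2N(\log_3N)^{1+\ve})$.
\item The obstruction for arbitrary sequences comes from long runs of integers $Q/k$ with $Q$ fixed, as in the example of Duffin and Schaeffer \cite{ds}. The additive input in (a) is that a difference set contains few such numbers (Lemma \ref{unit}). This is in the spirit of Shkredov's theorem \cite{shk} that difference sets have large product sets.
\end{enumerate}
\end{rmks}

Our second theorem gives the correct power of $\log N$ in the bound for all large $N$. In particular, \eqref{conj} is false.

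\begin{thm}\label{th2}
\begin{enumerate}[(a)]
\item For every sequence of distinct positive integers, every $\ve>0$ and almost all $\alpha$,
$$
\dm(N)\le\frac{(\log N)^{1+\ve}}{C_N}\qquad\text{for all sufficiently large }N.
$$
\item There is a strictly increasing sequence of positive integers such that for almost all $\alpha$,
$$
\dm(N)\ge\frac{\log N\log_3N}{C_N}\qquad\text{for infinitely many }N.
$$
\end{enumerate}
\end{thm}

Part (a) comes from a result about arbitrary sets of integers.

\begin{thm}\label{th3}
Let $0<\ve\le1$. For every set $Z$ of $n$ positive integers,
\begin{equation}\label{tail}
\lambda\left(\left\{\alpha\in[0,1]:\ \min_{z\in Z}\|z\alpha\|\ge\frac{(\log n)^{1+\ve}}n\right\}\right)\ll_\ve\frac1{(\log n)^{1+\ve/2}}.
\end{equation}
\end{thm}

\begin{rmks}
\begin{enumerate}[(i)]
\item Let $(z_j)_{j\ge1}$ be any sequence of distinct positive integers. Applying \eqref{tail} with $\ve/2$ along the powers of $2$, and using the Borel--Cantelli lemma, we get for almost all $\alpha$
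\begin{equation}\label{uniform}
\min_{j\le n}\|z_j\alpha\|\le\frac{(\log n)^{1+\ve}}n\qquad\text{for all sufficiently large }n.
\end{equation}
This is proved in \cite{htm} with exponent $2+\ve$. By Theorem \ref{th2}(b), the exponent $1$ is optimal here too.
\item Unlike Theorem \ref{th1}, Theorem \ref{th2} is not an exact convergence test. It leaves a factor $(\log N)^{o(1)}$ undetermined.
\end{enumerate}
\end{rmks}

\section{Proof of Theorem \ref{th1}, part 1: Lower bound}

In this section we prove (b). Most differences of our sequence will be proportional to fractions $n/k$, where $k$ runs through many dyadic ranges while the range of $n$ stays essentially fixed. The denominators are taken from a set whose multiples overlap heavily.

\begin{lemma}\label{anatomy}
For every large $Y$ there are a set $K$ of integers in $(Y,Y^2]$ and a number $\kappa\in[1/Y,1]$ with the following properties. We have $\varphi(k)\gg k$ for $k\in K$, and $|K\cap(y,2y]|\asymp\kappa y$ for $Y\le y\le Y^2/2$. Furthermore, if $r(x)=|\{k\in K:k\mid x\}|$, then the mean value of $r(x)^{3/4}$ over the integers is $O(\kappa)$.
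\end{lemma}

\begin{proof}
Let $t_0$ be a large constant integer and $t_1=\lfloor\log_2Y\rfloor-t_0$. For integers $t_0\le t\le t_1$, let $\mathcal P_t$ be the set of primes with $e^t<\log p\le e^{t+1}$, and put $w_t=\min(t,t_1+1-t)^5$. Let $K_0$ consist of the squarefree integers with exactly $w_t$ prime factors in $\mathcal P_t$ for each $t$, and no others. Since $\sum w_te^{t+1}\ll e^{-t_0}\log Y$, we may fix $t_0$ so that $K_0$ is a non-empty subset of $[1,\sqrt Y]$. Put
$$
K=\{pk_0:\ k_0\in K_0,\ Y<pk_0\le Y^2\},\qquad\kappa=\frac1{\log Y}\sum_{k_0\in K_0}\frac1{k_0}.
$$
Here $p>\sqrt Y$, so the representation $pk_0$ is unique, and the prime number theorem gives the size of $K\cap(y,2y]$. Clearly $1/Y\le\kappa\le1$. We have $\varphi(k)\gg k$ because $\sum t^5\exp(-e^t)$ converges.

Write $\E$ for the mean value over $x$. Let $d$ run over the products of $w_t$ distinct primes of $\mathcal P_t$, let $r_t(x)$ count the $d$ dividing $x$, and put $\pi_t=\prod_{p\in\mathcal P_t}(1-1/p)\asymp1$. If $x$ is divisible by $d$ and by a further prime of $\mathcal P_t$, then $r_t(x)>w_t$. Hence
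$$
\E r_t^{3/4}=\sum_d\frac1d\,\E\big(r_t^{-1/4}\ \big|\ d\text{ divides }x\big)\le\sum_d\frac1d\Big(\frac{\pi_td}{\varphi(d)}+w_t^{-1/4}\Big)=\pi_t\big(1+O(w_t^{-1/4})\big)\sum_d\frac1d.
$$
Now $r\le r'\prod_tr_t$, where $r'(x)$ counts the prime divisors of $x$ in $(\sqrt Y,Y^2]$. These factors are independent. The claim follows from $\E r'\ll1$, $\sum w_t^{-1/4}\ll1$ and $\prod\pi_t\ll1/\log Y$.
\end{proof}

\subsection{The construction}

We start from a large finite Sidon set and append blocks. Suppose that $M$ terms have been chosen and that $C_M\gg M^2$. Let $Y$ be the power of $2$ with $Y^{30}\le M<(2Y)^{30}$, take $K,\kappa$ from Lemma \ref{anatomy}, and put $R=M^2/(\kappa Y)$. For $y=Y,2Y,4Y,\dots,Y^2/2$ define
$$
m_y=\sqrt{R\kappa y}=M\sqrt{y/Y},\qquad b_y=\Big\lfloor\frac{m_y}{\kappa y^2}\Big\rfloor,\qquad J_y=\Big(-\frac{2R}y,-\frac Ry\Big].
$$
Then $1\le b_y\le M$. The intervals $J_y$ are longer than $10M$ and follow each other from left to right. Let $\Omega_y$ be the set of reduced fractions in $(0,1)$ with denominator in $K\cap(y,2y]$, so that $|\Omega_y|\asymp\kappa y^2$. Put
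$$
\mathcal U_y=J_y\cap b_y\Z,\qquad\mathcal V_y=u_y+\{0,1,\dots,b_y-1\}+\Omega_y,
$$
where $u_y$ is an integer with $[u_y,u_y+b_y]\subset J_y$, to be chosen below. Both sets have $\asymp m_y$ elements, and $|\mathcal V_y-\mathcal U_y|=|\mathcal V_y||\mathcal U_y|\asymp m_y^2$.

Let $Q$ be a common multiple of the elements of $K$. The new block is $Q\cdot\bigcup_y(\mathcal U_y\cup\mathcal V_y)$, translated by an integer to lie beyond $a_M$, and listed in increasing order. We refer to $\mathcal U_y\cup\mathcal V_y$ as stage $y$. After this stage there are $\asymp m_y$ terms and $\gg m_y^2$ differences, with absolute constants. So the induction can continue, and the next value of $M$ is $\asymp M\sqrt Y\asymp M^{61/60}$. Also, for every index $N$ belonging to stage $y$,
\begin{equation}\label{threshold}
h(N)/C_N\ll h(M)/m_y^2.
\end{equation}

\subsection{The measure of the exceptional set}

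Let $\mathcal E$ be the set of $\alpha$ such that $\|(a_N-a_m)\alpha\|\le h(N)/C_N$ for some index $N$ of the new block and some $m<N$. We shall choose the $u_y$, independently of $h$, so that
\begin{equation}\label{Ebound}
\lambda(\mathcal E)\ll h(M).
\end{equation}

Three kinds of differences can be handled by \eqref{threshold} and a union bound. Those with $m\le M$ contribute $\ll\sum_yMm_y\cdot h(M)/m_y^2\ll h(M)$. The sets $\mathcal U_y-\mathcal U_{y'}$ have $O(R/Y)=O(M^2)$ elements altogether. The sets $\mathcal V_y-\mathcal V_{y'}$ have $O(MY^9)=O(M^2)$ elements altogether, since $|\Omega_y|\le Y^4$. So these two kinds also contribute $O(h(M))$.

It remains to treat the sets $\mathcal V_y-\mathcal U_{y'}$. Write $2^t=\max(1,y/y')$. An element of such a set is a reduced fraction $n/k$ with $k\in K\cap(y,2y]$ and $0<|n|\le2^{t+2}R$. Let $K(n,t)$ be the set of $k$ arising for given $n$ and $t$, and let $d(n,t)$ be the density of the integers divisible by some element of $K(n,t)$.

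Choose each $u_y$ uniformly at random among its admissible values. For $t\ge1$, the numbers $k$ and $t$ determine $y$ and $y'$, and the condition $k\in K(n,t)$ confines $u_y$ to $b_y$ residue classes modulo $b_{y'}$. Its probability is thus $\ll b_y/b_{y'}\ll2^{-3t/2}$. The last bound is trivially valid for $t=0$. The expectation of $d(n,t)$ is therefore at most a constant times the mean value of $\min(1,2^{-3t/2}r(x))$, which is $\ll2^{-9t/8}\kappa$ by Lemma \ref{anatomy}. Hence we can fix the $u_y$ so that
$$
\sum_{n,t}d(n,t)\ll\sum_{t\ge0}2^tR\cdot2^{-9t/8}\kappa\ll R\kappa.
$$

If the difference $n/k$ puts $\alpha$ into $\mathcal E$, then $\|Qn\alpha/k\|\ll h(M)/(R\kappa y)$ by \eqref{threshold}. So $Qn\alpha$ lies within $O(h(M)/(R\kappa))$ of a multiple of $k$. As $Qn\alpha$ is uniformly distributed modulo $Q$, all $k\in K(n,t)$ together contribute $\ll d(n,t)h(M)/(R\kappa)$. Summing over $n$ and $t$ proves \eqref{Ebound}.

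The successive values $M_i$ of $M$ satisfy $M_{i+1}\ge M_i^{1.01}$, so the convergence of \eqref{series} implies $\sum h(M_i)<\infty$. By the Borel--Cantelli lemma, almost every $\alpha$ is irrational and satisfies $\|(a_N-a_m)\alpha\|>h(N)/C_N$ for all large $N$ and all $m<N$. Since $h(N)/C_N$ decreases to zero, (b) follows. \qed

\section{Proof of Theorem \ref{th1}, part 2: Upper bound}\label{s:upper}

\subsection{Auxiliary lemmas}

As in \cite{aem} we work with partially reduced fractions, and as in \cite{htm} we avoid overlap estimates by using Catlin's conjecture, proved by Koukoulopoulos and Maynard.

\begin{lemma}[{\cite[Theorem 2]{km}}]\label{catlin}
Let $\psi:\mathbb N\to[0,\infty)$. If
\begin{equation}\label{catsum}
\sum_{d\ge1}\varphi(d)\sup_{b\ge1}\frac{\psi(bd)}{bd}
\end{equation}
diverges, then for almost all $\alpha$ there are infinitely many $z$ with $\|z\alpha\|\le\psi(z)$.
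\end{lemma}

We shall also use, here and later, that by Mertens's theorem every set $\mathcal P$ of at most $X$ primes satisfies
\begin{equation}\label{mertens}
\prod_{p\in\mathcal P}(1-1/p)\gg1/\log X.
\end{equation}

\begin{lemma}\label{unit}
For every finite set $A\subset\Q$, every rational $x\ne0$ and every $y\ge1$,
$$
|\{1\le k\le y:\ x/k\in A-A\}|\ll y^{1/3}|A-A|^{9/14}.
$$
\end{lemma}

\begin{proof}
We may assume $x=1$. Call the left-hand side $u$. Join two elements of $A$ by an edge if their distance is $1/k$ with $k\le y$. This graph has at least $u$ edges. If $b/q\ne0$ is reduced, the equation $1/k+1/k'=b/q$ with $0<|k|,|k'|\le y$ forces $q\le y^2$ and $(bk-q)(bk'-q)=q^2$. By the divisor bound, two distinct vertices have $O_\ve(y^\ve)$ common neighbors. Counting paths of length two and applying Cauchy--Schwarz gives
\begin{equation}\label{edges}
u\ll_\ve y^\ve|A|^{3/2}.
\end{equation}

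Next we use an observation of Karatsuba (see \cite{bg}). In a solution of
$$
1/k_1+1/k_2+1/k_3=1/k_4+1/k_5+1/k_6,\qquad1\le k_i\le y,
$$
no prime divides exactly one $k_i$. So $k_1\cdots k_6$ is one of the $O(y^3)$ squarefull numbers up to $y^6$, and there are $O_\ve(y^{3+\ve})$ solutions. By Cauchy--Schwarz, the iterated sumset $3A-3A$ has $\gg_\ve u^6y^{-3-\ve}$ elements. On the other hand $|3A-3A|\le|A-A|^6/|A|^5$ by the Pl\"unnecke--Ruzsa inequality \cite[Chapter 6]{tv}. Eliminating $|A|$ with \eqref{edges} gives $u^{28/3}\ll_\ve y^{3+5\ve}|A-A|^6$. This suffices, as $9/28<1/3$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}(a)}

List the positive differences as $z_1,z_2,\dots$ in order of appearance, so that those of $A_N$ are the first $(C_N-1)/2$ terms. Suppose that $z_n$ first appears in $A_N-A_N$. From $2N-3\le C_{N-1}\le2n-1$ and $C_N\le C_{N-1}+2(N-1)$ we get $N\le2n$ and $C_N\le4n$. Define
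$$
\psi(z_n)=\frac{h(2n)}{4n}\le\frac{h(N)}{C_N},
$$
and $\psi=0$ elsewhere. It suffices to show that \eqref{catsum} diverges. That series equals $\sum_{\rho\in\Q/\Z}\sup\{\psi(z)/z:z\rho=0\}$. It is therefore at least
\begin{equation}\label{disjoint}
\sum_n\psi(z_n)|\mathcal F_n|/z_n
\end{equation}
for any pairwise disjoint sets $\mathcal F_n\subset z_n^{-1}\Z/\Z$.

Put $X_i=2^{200^i}$ and $I_i=(X_i,X_i^2]$, and consider only large $i$. Call $n\in I_i$ \emph{bad} if $z_m=kz_n$ for some $m\le X_{i-1}^2=X_i^{1/100}$ and some integer $k\le n^{1.01}$, and \emph{good} otherwise. The $z_n$ with $n\le X$ lie in a difference set of size at most $4X$. So for $X\ge X_i$, Lemma \ref{unit} bounds the number of bad $n\le X$ in $I_i$ by
$$
O\big(X^{1/100+1.01/3+9/14}\big)=O(X^{0.99}).
$$
Consequently
\begin{equation}\label{goodsum}
\sum_{n\in I_i\text{ good}}\frac1n\gg\log X_i.
\end{equation}

For each pair $m,n\le X_i^2$ with $z_n\nmid z_m$, select a prime dividing $z_n$ to a higher power than $z_m$. This gives a set $\mathcal P_i$ of at most $X_i^4$ primes. For good $n\in I_i$, let $\mathcal F_n^*$ consist of the fractions $a/z_n$ mod 1 for which $\gcd(a,z_n)$ has no prime factor in $\mathcal P_i$. By \eqref{mertens}, $|\mathcal F_n^*|\gg z_n/\log X_i$.

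Suppose that $\mathcal F_m^*$ meets $\mathcal F_n^*$, where $m\in I_i$ and $n\in I_j$ are distinct good indices and $j\ge i$. The choice of $\mathcal P_j$ forces $z_n\mid z_m$. If $j=i$, then also $z_m\mid z_n$, which is impossible. So $j>i$, and $z_n<z_mn^{-1.01}$ because $n$ is good.

Let $\mathcal F_m$ be obtained from $\mathcal F_m^*$ by removing all such intersections. We remove at most $z_m\sum_{n>X_{i+1}}n^{-1.01}\ll z_mX_i^{-2}$ elements, so still $|\mathcal F_m|\gg z_m/\log X_i$. The sets $\mathcal F_m$ are pairwise disjoint, and by \eqref{goodsum} the sum \eqref{disjoint} is
$$
\gg\sum_ih(2X_i^2)\gg\sum_i\ \sum_{2X_i^2<N\le2X_{i+1}^2}\frac{h(N)}{N\log N}=\infty.
$$
This proves (a). \qed

\section{Proof of Theorem \ref{th2}}

Part (a) follows by applying \eqref{uniform}, with a smaller $\ve$, to the sequence $(z_j)$ of Section \ref{s:upper} and $n=(C_N-1)/2\le N^2$.

For (b) we produce difference sets that consist almost entirely of one arithmetic progression far from the origin. For large $i$ put
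$$
m_i=(i!)^3,\qquad\mu_i=i\log i\log_2i\log_3i,\qquad Q_i=\frac{m_i^2}{16\mu_i}.
$$
Let $G_i$ be the set of $(\theta,\gamma)\in(\R/\Z)^2$ such that, for some reduced fraction $a/q$ with $Q_i<q\le2Q_i$,
$$
\Big\|\theta-\frac aq\Big\|<\frac1{10qm_i^2}\qquad\text{and}\qquad\|q\gamma\|>\frac14.
$$
The intervals for $\theta$ are disjoint, so $G_i$ has area $\gg Q_i/m_i^2\gg1/\mu_i$. For $(\theta,\gamma)\in G_i$ and integers $|u|\le m_i^2$ we have
\begin{equation}\label{avoid}
\|\gamma+u\theta\|\ge\frac1{4q}-\frac1{10q}\ge\frac1{16Q_i}=\frac{\mu_i}{m_i^2}.
\end{equation}

Let $G_i'\subset G_i$ be a finite union of dyadic squares with at least half the area. Choose successively powers of two $g_i$ and $y_i>m_ig_i$, growing so fast that the conditions $(g_i\alpha,y_i\alpha)\in G_i'$ involve disjoint blocks of binary digits of $\alpha$, for different $i$ as well as for the two coordinates. These events are independent and have measure $\gg1/\mu_i$. Since $\sum1/\mu_i=\infty$, almost surely infinitely many of them occur.

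The $i$-th block of our sequence consists of the numbers
$$
t_i+jg_i\qquad\text{and}\qquad t_i+y_i+jm_ig_i\qquad(0\le j<m_i),
$$
where $t_i$ is a positive integer exceeding all earlier terms. Let $N_i\asymp m_i$ be the number of terms up to the end of this block. The differences between its two halves are $m_i^2$ distinct numbers $y_i+ug_i$ with $|u|\le m_i^2$. The number of other positive differences of $A_{N_i}$ is at most $2m_i+N_iN_{i-1}\ll m_i^2/i^3$. So the set on which one of these other differences $z$ has $\|z\alpha\|<\mu_i/m_i^2$ has measure $O(\mu_i/i^3)$, which is summable.

By \eqref{avoid}, almost surely $C_{N_i}\dm(N_i)\ge\mu_i$ for infinitely many $i$. Finally, $\log N_i\log_3N_i\asymp i\log i\log_2i=o(\mu_i)$. \qed

\section{Proof of Theorem \ref{th3}}

\subsection{Outline and heuristics}

A second moment argument loses one factor $\log n$ in removing repeated fractions, and another in making Chebyshev's bound summable. To lose only one, we distinguish two cases according to the linear relations in $Z$.

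If there are few relations, then most tuples of $O(\log_2n)$ events are nearly independent, and inclusion--exclusion replaces Chebyshev's inequality. If there are many, then half of $Z$ can be modeled by rational vectors of moderate height in a space of small dimension. We then condition on the real part of the randomness. Chebyshev's inequality is applied only to a conditional mean, which suffers almost no loss from repeated fractions. That loss occurs in the remaining, $p$-adic, part of the problem, where the probability of failure decays exponentially.

\subsection{Auxiliary lemmas}

Let $\widehat\Z=\prod_p\Z_p$. Each homomorphism $\beta:\Q^D\to\R/\Z$ is given by a unique pair $(\theta,x)\in[0,1)^D\times\widehat\Z^D$ through
$$
\beta(c/k)=c\cdot(\theta+x)/k\mod1\qquad(c\in\Z^D,\ k\ge1),
$$
where $x$ is read modulo $k$. From now on $\theta$ and $x$ are independent and uniformly distributed, which means that $\beta$ is Haar distributed. Its law is invariant under invertible linear maps of $\Q^D$, and its values at linearly independent vectors are independent and uniform. For $D=1$ we write $\tilde\alpha$ in place of $\beta$. On the integers, $\tilde\alpha$ has the same law as $z\mapsto z\alpha$ mod 1.

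The first lemma is the classical bound for overlaps with distinct centers.

\begin{lemma}\label{overlap}
Let $g,g'$ be positive rationals and $\Psi,\Psi'>0$. The mean value over $t\in\R$ of the number of $(u,u')\in\Z^2$ with $|gt-u|<\Psi$, $|g't-u'|<\Psi'$ and $u/g\ne u'/g'$ is at most $8\Psi\Psi'$.
\end{lemma}

\begin{proof}
Rescaling $t$, we may assume that $g,g'$ are coprime integers. The pair $(u,u')$ is determined modulo $(g,g')\Z$ by $ug'-u'g\ne0$, which takes at most $4gg'\max(\Psi/g,\Psi'/g')$ values. Each value contributes at most $2\min(\Psi/g,\Psi'/g')$.
\end{proof}

Let $R(q,\Psi;t)$ be the number of integers $b$ coprime to $q$ with $|qt-b|<\Psi$. For $t$ uniform modulo 1, its mean is $2\Psi\varphi(q)/q$. Koukoulopoulos, Maynard and Yang \cite[Theorem 2]{kmy} proved that for any $\psi:\mathbb N\to[0,1/2]$ and $\eta>0$, the sum $X=\sum_{q\le Q}R(q,\psi(q);t)$ satisfies
\begin{equation}\label{kmy}
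\operatorname{Var}X\ll_\eta\E X+(\E X)^{1+\eta}.
\end{equation}
We need to allow weights and large values of $\Psi$.

\begin{lemma}\label{variance}
The bound \eqref{kmy} holds for every finite sum $X=\sum_iw_iR(q_i,\Psi_i;t)$ with $w_i,\Psi_i>0$, provided that $\sum_{i:q_i=q}w_i\le1$ for each $q$.
\end{lemma}

\begin{proof}
Let $P\to\infty$, and let $M$ be the product of the primes in $(P,P^3]$. Then $\sum_{p\mid M}1/p\to\log3>1$ and $\varphi(M)/M\to1/3$. Choose sets $\mathcal P_i$ of these primes with $\sum_{p\in\mathcal P_i}1/p\to w_i$, disjoint for indices with the same $q_i$. For large $P$ the integers $q_iM/p$ with $p\in\mathcal P_i$ are distinct and $\Psi_i/p\le1/2$. So \eqref{kmy} applies to
$$
X_P(\gamma)=\sum_i\sum_{p\in\mathcal P_i}R(q_iM/p,\Psi_i/p;\gamma).
$$
Write $\gamma=(t+x)/M$, with $t$ uniform in $[0,1)$ and $x$ uniform modulo $M$. The term $(i,p)$ counts the $b$ coprime to $q_i$ with $|q_it-b|<\Psi_i$ and $\gcd(b+q_ix,M)=p$. Hence
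$$
\E(X_P\mid t)=\frac{\varphi(M)}M\sum_i\sum_{p\in\mathcal P_i}\frac{R(q_i,\Psi_i;t)}{p-1}\longrightarrow\frac{X}3
$$
uniformly in $t$. Conditional expectation preserves the mean and does not increase the variance, so the lemma follows.
\end{proof}

A distribution on $\{0,1\}^d$ is called $t$-wise independent if any $t$ or fewer coordinates are uniformly distributed. We use the following theorem of Bazzi \cite{baz}; see \cite{raz} for a short proof.

\begin{lemma}\label{bazzi}
There is an absolute constant $c$ with the following property. Let $F\subset\{0,1\}^d$ be a union of $m$ subcubes, let $0<\eta<1/2$, and let $t\ge c(\log(m/\eta))^2$. Then the probability of $F$ under any $t$-wise independent distribution is within $\eta$ of $2^{-d}|F|$.
\end{lemma}

It implies that rationals without small linear relations behave like independent vectors. This is so even for events whose denominators have a least common multiple far beyond the size of the excluded relations.

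\begin{lemma}\label{transfer}
Let $U$ be sufficiently large, $D\le U$ and $B_1,\dots,B_D\ge1$. Let $\omega\in\Q^D$ satisfy $c\cdot\omega\ne0$ for all non-zero $c\in\Z^D$ with $|c_i|\le B_i\exp(U^9)$. Let $\xi_1,\dots,\xi_m$, $m\le e^U$, be non-zero vectors of the form $c/k$ with $c\in\Z^D$, $|c_i|\le B_i$ and $1\le k\le e^U$. Then for any arcs $J_1,\dots,J_m\subset\R/\Z$,
$$
\big|\PP\big(\tilde\alpha(\xi_j\cdot\omega)\in J_j\text{ for all }j\big)-\PP\big(\beta(\xi_j)\in J_j\text{ for all }j\big)\big|\le e^{-U}.
$$
\end{lemma}

\begin{proof}
Let $(\theta',x')$ be the coordinates of the homomorphism $\beta'(\xi)=\tilde\alpha(\xi\cdot\omega)$. Divide $[0,1)^D$ into boxes $\mathcal B$ with sides $1/G_i$, where $G_i=\lceil B_ie^{4U}\rceil$. Put $\eta=\exp(-U^8)$ and let $q\le\exp(U^8)$.

The event $\{\theta'\in\mathcal B,\ x'\equiv u\bmod q\}$ says that each $\tilde\alpha(\omega_i/q)$ lies in a given arc of length $1/(qG_i)$. The indicator of this arc has a trigonometric majorant of degree at most $B_i\exp(U^9)$ whose integral is at most $1/(qG_i)+1/(B_i\exp(U^9))$ (Selberg; see \cite[Chapter 1]{mont}). By the hypothesis on $\omega$, only the constant term contributes to the mean of the product of these majorants. Thus
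$$
\PP(\theta'\in\mathcal B,\ x'\equiv u\bmod q)\le(1+\eta^2)\operatorname{vol}(\mathcal B)q^{-D}.
$$
The case $q=1$ shows that the box containing $\theta'$ is uniformly distributed up to $\eta^2$ in total variation. It also shows that the boxes with $\PP(\theta'\in\mathcal B)<(1-\eta)\operatorname{vol}(\mathcal B)$ have total volume at most $\eta$. Conditionally on any other box, $x'$ mod $q$ is within $2\eta$ of uniform in total variation, for every $q\le\exp(U^8)$.

Replace $\theta$ and $\theta'$ by the lower corners of their boxes. This moves the uniform variables $\beta(\xi_j)$ and $\beta'(\xi_j)$ by at most $De^{-4U}$, and so changes both probabilities by $O(e^{-2U})$. It now suffices to compare them conditionally on a fixed box that is not exceptional.

For $p\le e^U$, let $X_p$ be the residue of $x$ (respectively $x'$) modulo the largest power of $p$ not exceeding $e^U$. Each of the $m$ conditions depends on at most $2U$ of the $X_p$. Number the possible values of $X_p$ as $0,\dots,R_p-1$, where $R_p\le\exp(U^2)$. Encode $X_p$ by the first $\lceil3U^2\rceil$ binary digits of $(X_p+\tau_p)/R_p$, with new independent variables $\tau_p$ uniform in $[0,1)$. Whatever the law of $X_p$, a fixed decoding rule recovers it from these bits except with probability $\exp(-U^2)$. Up to an error $O(e^{-2U})$, the failure of some condition is thus a union of $\exp(O(U^3))$ subcubes. Lemma \ref{bazzi} applies to it with error $e^{-2U}$ and some $t=O(U^6)$.

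The bits coming from $x$ are uniform. Any $t$ bits coming from $x'$ involve a modulus $q\le e^{Ut}\le\exp(U^8)$. So the density $f$ of these bits has Walsh coefficients $\hat f(S)=O(\eta)$ for $1\le|S|\le t$, and there are $\exp(O(U^7))$ such sets $S$. Add $\sum_S(|\hat f(S)|-\hat f(S)\chi_S)$ to $f$, where $\chi_S$ is the Walsh function, and renormalize (cf.\ \cite{agm}). This gives a $t$-wise independent distribution within $O(e^{-2U})$ of the original one. The total error is $O(e^{-2U})$, which is at most $e^{-U}$.
\end{proof}

\subsection{The two cases}

Let $n$ be large, and put
$$
L=\log n,\qquad\psi=L^{1+\ve}/n,\qquad s=\lceil L^{200}\rceil,\qquad H=e^s.
$$
For a finite set $X\subset\Q$, let $\langle X\rangle$ be the set of $y$ such that $jy=\sum_{x\in X}c_xx$ for some integers $1\le j\le H$ and $|c_x|\le H$. We call $X$ \emph{$T$-independent} if it satisfies no non-trivial linear relation with integer coefficients of size at most $T$.

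Starting from $Z$, remove repeatedly all elements of some $\langle X\rangle$ with $X\subset Z$ and $|X|\le s$, as long as more than $n/s$ elements can be removed in one step. This stops after at most $s$ steps. Considering the remaining and the removed elements, we find $Z'\subset Z$ with $n'=|Z'|\ge n/2$ for which one of the following holds.
\begin{enumerate}[(I)]
\item $|Z'\cap\langle X\rangle|\le n/s$ for all $X\subset Z$ with $|X|\le s$.
\item $Z'\subset\langle S\rangle$ for some $S\subset Z$ with $|S|\le s^2$.
\end{enumerate}
In both cases we bound the probability that $\|\tilde\alpha(z)\|\ge\psi$ for all $z\in Z'$.

\subsection{Case (I): few relations}

Put $\mu=2\log L$, $r=\lceil20\log L\rceil$ and $H_0=\exp(L^{18})$. Let $X\subset Z$ with $|X|\le s-r$, and let $t\le r$. By (I), all but a proportion $2r/s$ of the tuples $(z_1,\dots,z_t)\in Z'^t$ satisfy
\begin{equation}\label{generic}
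z_i\notin\langle X\cup\{z_1,\dots,z_{i-1}\}\rangle\qquad(1\le i\le t).
\end{equation}

Given a function $w:Z'\to\mathbb N$, call a tuple $(z_1,\dots,z_t)$ with $t\ge2$ \emph{broken} if there is a $z'\in Z'$ with $w(z')\ge\max_iw(z_i)$ and
\begin{equation}\label{broken}
jz'=c_1z_1+\dots+c_tz_t,
\end{equation}
where $j,c_1,\dots,c_t$ are non-zero integers of size at most $H_0$. This imitates Whitney's broken circuits \cite{whit}. The next proof adapts the doubling argument known from lower bounds for two-query locally decodable codes (cf.\ \cite{gkst}).

\begin{lemma}\label{weights}
There is a $w$ such that for each $2\le t\le r$, the proportion of broken $t$-tuples is at most $L^{-30}$.
\end{lemma}

\begin{proof}
Suppose not. We construct sets $\emptyset=X_0\subset X_1\subset\cdots$ in $Z'$ with $|X_i|\le ri$, for $i\le4L^{31}$. Given $X_i$, let $\mathcal K_i(z)$ be the set of $y\in Z'$ such that
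$$
jy=cz+\sum_{x\in X_i}c_xx
$$
for some integers of size at most $H_0^i$ with $jc\ne0$. Put $w_i(z)=|\mathcal K_i(z)|\in[1,n]$.

For some $t$, a proportion at least $L^{-30}/2$ of the $t$-tuples are broken with respect to $w_i$ and satisfy \eqref{generic} with $X=X_i$. Fix $z_1,\dots,z_{t-1}$ that are completed to such a tuple by at least $L^{-30}n'/2$ elements $z_t$, and put $X_{i+1}=X_i\cup\{z_1,\dots,z_{t-1}\}$.

For each of these $z_t$, with $z'$ as in \eqref{broken}, the set $\mathcal K_{i+1}(z_t)$ contains $\mathcal K_i(z_t)$ and $\mathcal K_i(z')$. The latter two sets are disjoint. Indeed, if $y$ were in both, eliminating $y$ and $z'$ would give a relation between $X_i,z_1,\dots,z_t$ with coefficients at most $2H_0^{2i+1}\le H$, in which $z_1$ has a non-zero coefficient. This contradicts \eqref{generic}.

Hence $w_{i+1}(z_t)\ge2w_i(z_t)$, while $w_{i+1}\ge w_i$ everywhere. So each step multiplies $\prod_zw_i(z)$ by at least $2^{L^{-30}n'/2}>\exp(L^{-30}n'/3)$. This product never exceeds $\exp(Ln')$, a contradiction.
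\end{proof}

Fix such a $w$. Call $\sigma\subset Z'$ \emph{safe} if $|\sigma|\le r$, $\sigma$ is $H$-independent, and no subset of $\sigma$ forms a broken tuple. Subsets of safe sets are safe. Since $2^rL^{-30}+2r/s\ll L^{-16}$, for each $t\le r$ there are
\begin{equation}\label{safecount}
(1+O(L^{-16}))\frac{n'^t}{t!}\ \text{ safe sets}\quad\text{and}\quad O\Big(L^{-16}\frac{n'^t}{t!}\Big)\ \text{ unsafe sets of size }t.
\end{equation}

Consider the events
$$
G_z=\big\{\|\tilde\alpha(z)\|<\psi_0\text{ and }\|\tilde\alpha(z/p)\|\ge\psi_0/p\text{ for all }p\le n\big\}.
$$
By invariance, each has the same probability as $G_1$, namely $\rho=2\psi_0\prod_{p\le n}(1-1/p)$. We choose $\psi_0$ so that $n'\rho=\mu$. Then $\psi_0\asymp L\log L/n$, and so $\psi_0\le\psi$.

For $z\ne z'$ we have $\PP(G_z\cap G_{z'})\ll\psi_0^2$. To see this, rescale so that $z>z'$ are coprime integers, and let $b,b'$ be the integers nearest to $z\theta,z'\theta$. The case $b/z\ne b'/z'$ is covered by Lemma \ref{overlap}. Otherwise $z\mid b$. Then $G_z$ forces $z$ to have no prime factor up to $n$, so $z>n$ and $\|\theta\|<\psi_0/n$.

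If $\sigma$ is $H_0$-independent and $|\sigma|\le r$, then Lemma \ref{transfer} with $U=L^2$ and $B_i=1$ gives
\begin{equation}\label{indep}
\PP\Big(\bigcap_{z\in\sigma}G_z\Big)=\rho^{|\sigma|}+O(e^{-L^2})=(1+O(L^{-16}))\rho^{|\sigma|}.
\end{equation}
If $\sigma$ is safe and $z_0\in Z'\setminus\sigma$ equals $cz_1/j$, with $z_1\in\sigma$ and $1\le c,j\le H_0$, then the same lemma with $U=L^{19}$ and $B_i=H_0$ gives
\begin{equation}\label{parallel}
\PP\Big(G_{z_0}\cap\bigcap_{z\in\sigma}G_z\Big)=\rho^{|\sigma|-1}\PP(G_{z_0}\cap G_{z_1})+O(e^{-L^2})\ll\rho^{|\sigma|-1}\psi_0^2.
\end{equation}
In both applications $\omega$ lists the elements of $\sigma$.

Let $I$ be the set of $z\in Z'$ for which $G_z$ occurs. If $I\ne\emptyset$, take $z_0\in I$ with $w(z_0)$ maximal, and pair each $\sigma\not\ni z_0$ with $\sigma\cup\{z_0\}$. This shows that
$$
\mathbf 1(I=\emptyset)\le\sum_{\sigma\subset I\text{ safe}}(-1)^{|\sigma|}+|\{\sigma\subset I\text{ safe}:|\sigma|=r\}|+E.
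$$
Here $E$ counts the pairs $(\sigma,z_0)$ such that $\sigma\subset I$ is safe, $|\sigma|<r$, $z_0\in I\setminus\sigma$, $w(z_0)\ge w(z)$ for all $z\in\sigma$, and $\sigma\cup\{z_0\}$ is unsafe.

For such a pair, any non-trivial relation on $\sigma\cup\{z_0\}$ with coefficients at most $H_0$ involves $z_0$ and exactly one element $z_1$ of $\sigma$, because $\sigma$ is safe. So either \eqref{indep} applies to $\sigma\cup\{z_0\}$, or \eqref{parallel} applies. In the second case there are at most $n/s$ choices of $z_0$ for each $z_1$, by (I). Using \eqref{safecount}, we obtain
$$
\E E\ll L^{-16}\mu e^\mu+e^\mu n^2\psi_0^2/s\ll L^{-2}.
$$
By \eqref{safecount} and \eqref{indep}, it follows that
$$
\PP(I=\emptyset)\le e^{-\mu}+O\big(\mu^r/r!+L^{-16}e^\mu+L^{-2}\big)\ll L^{-2}.
$$
This proves \eqref{tail} in Case (I).

\subsection{Case (II): many relations}

\subsubsection{Passing to rational vectors}

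We use the familiar argument for embedding a progression into a proper one (cf.\ \cite[Chapter 3]{tv}). Regard $S$ as a vector in $\Z^d$, where $d\le s^2$, and put $U=s^5$ and $T=\exp(U^{10})$. Let $V_i$ be the real span of the $c\in\Z^d$ with $c\cdot S=0$ and Euclidean length $|c|\le T^i$. There is an $i$ with $1\le i\le d+1$ and $V_i=V_{i+1}$.

Let $\Gamma$ be the orthogonal projection of $\Z^d$ onto $V_i^\perp$. This is a lattice of some rank $D\le d$, and the projection preserves scalar products with $S$. Non-zero vectors of $\Gamma$ have length at least $T^{-id}$, as one sees by writing the squared distance to $V_i$ as a quotient of Gram determinants. Take a reduced basis $\gamma_1,\dots,\gamma_D$ of $\Gamma$, so that $\prod|\gamma_j|\le2^{D^2}\det\Gamma$ (see \cite{lll}). By Cramer's rule,
$$
|c_j||\gamma_j|\le2^{D^2}|c_1\gamma_1+\dots+c_D\gamma_D|.
$$
The projections of the unit vectors generate $\Gamma$, so this gives $|\gamma_j|\le2^{D^2}$.

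Put $\omega_j=\gamma_j\cdot S$ and $B_j=e^U/|\gamma_j|$. Then $1\le B_j\le\exp(L^{O(1)})$. By (II), every $z\in Z'$ equals $\xi_z\cdot\omega$ for some $\xi_z=c/k$ with $c\in\Z^D$, $|c_j|\le B_j$ and $k\le H$.

Suppose that $c\in\Z^D$ satisfies $c\cdot\omega=0$ and $|c_j|\le B_j\exp(U^9)$. Then $\gamma=\sum c_j\gamma_j$ is the projection of an integer vector of length at most $|\gamma|+dT^i\le T^{i+1}$. That vector is orthogonal to $S$, so it lies in $V_{i+1}=V_i$, and hence $c=0$. Thus Lemma \ref{transfer} applies, and it suffices to prove
\begin{equation}\label{goal}
\PP\big(\|\beta(\xi_z)\|\ge\psi\text{ for all }z\in Z'\big)\ll_\ve L^{-1-\ve/2}.
\end{equation}

\subsubsection{Preparing the denominators}

Write $\xi_z=(q_z/k_z)v_z$, where $v_z\in\Z^D$ is primitive and $q_z,k_z$ are coprime positive integers. Since $v_z\cdot\omega>0$, any two different vectors $v_z$ are linearly independent.

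Each $k_z\le e^s$ has at most $2s$ prime factors, so at most $2s^3$ primes divide $k_z$ for more than $n/s^2$ elements $z$. Multiply all $\xi_z$ by an integer of size at most $\exp(2s^4)$ that clears these primes from the denominators. The probability in \eqref{goal} does not change. With the same notation we now have
\begin{equation}\label{unpopular}
\sum_p|\{z\in Z':p\mid k_z\}|^2\le2n^2/s.
\end{equation}
Moreover $q_z\le\exp(L^{O(1)})$, and so $\varphi(q_z)/q_z\gg1/\log L$.

If $m$ elements $z$ share the same pair $(v_z,q_z)$, their denominators $k_z$ are distinct. Keep only those with the $\lceil m/2\rceil$ largest denominators, whose reciprocals sum to at most $1$. We still write $Z'$ for the remaining set, which has at least $n/4$ elements. Define
$$
W(\theta)=\sum_{z\in Z'}\frac1{k_z}R(q_z,k_z\psi;v_z\cdot\theta).
$$
Then $\E W\gg n\psi/\log L=L^{1+\ve}/\log L$. The subsums belonging to different vectors $v$ are pairwise independent, and Lemma \ref{variance} applies to each. Therefore $\operatorname{Var}W\ll_\ve(\E W)^{1+\ve/10}$, and Chebyshev's inequality yields
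\begin{equation}\label{cheb}
\PP(W<\tfrac12\E W)\ll_\ve L^{-1-\ve/2}.
\end{equation}

\subsubsection{Replacing one prime at a time}

Fix $\theta$. For a triple $\pi=(v,q,b)$ with $\gcd(q,b)=1$, put
$$
K_\pi=\{k_z:\ v_z=v,\ q_z=q,\ |qv\cdot\theta-b|<k_z\psi\},\qquad f_\pi=b+qv\cdot x\in\widehat\Z.
$$
Only finitely many $K_\pi$ are non-empty, and $W=\sum_\pi\sum_{k\in K_\pi}1/k$. If $k_z\in K_\pi$ divides $f_\pi$, then $\|\beta(\xi_z)\|<\psi$. So the event in \eqref{goal} is contained in
$$
F=\{k\nmid f_\pi\text{ for all }\pi\text{ and all }k\in K_\pi\}.
$$

Let $F^*$ be the same event with the $f_\pi$ replaced by independent uniform elements $f_\pi^*$ of $\widehat\Z$. Let $k\in K_\pi$. For each larger $k'\in K_\pi$, choose a prime dividing $k'$ to a higher power than $k$. If $k\mid f_\pi^*$ and $f_\pi^*/k$ is divisible by none of these primes, then $k$ is the largest element of $K_\pi$ dividing $f_\pi^*$. By \eqref{mertens}, this has probability $\gg1/(kL)$. Summing over $k$ and using independence, we get
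\begin{equation}\label{poisson}
\PP(F^*\mid\theta)\le\exp(-cW(\theta)/L)
\end{equation}
with an absolute constant $c>0$.

To compare $F$ with $F^*$ we use Lindeberg's replacement method: we replace the $p$-adic components of all $f_\pi$ by those of $f_\pi^*$, for one prime after another. Consider the step at $p$, and condition on all other components. If some $k\in K_\pi$ coprime to $p$ divides the current $f_\pi$, then the event fails both before and after the step. Otherwise its complement is the union over $\pi$ of the events
$$
\{\text{some }k\in K_\pi\text{ with }p\mid k\text{ divides the current }f_\pi\}.
$$
Each of these has the same probability before and after the step. Indeed, $p\mid k$ implies $p\nmid q$, so that $b+qv\cdot x$ is uniform in $\Z_p$. By Bonferroni's inequalities, the change in the probability of the union is at most the sum of the probabilities of all pairwise intersections, taken before and after the step.

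We claim that at any point of the replacement, and for any $z,z'\in Z'$ (possibly equal),
\begin{equation}\label{pairs}
\E_\theta\sum_{\pi\ne\pi'}\PP\big(k_z\text{ divides }f_\pi\text{ and }k_{z'}\text{ divides }f_{\pi'}\ \big|\ \theta\big)\le8\psi^2.
\end{equation}
Here $f_\pi,f_{\pi'}$ denote the current values, and the sum is over $\pi=(v_z,q_z,b)$ and $\pi'=(v_{z'},q_{z'},b')$ with $k_z\in K_\pi$ and $k_{z'}\in K_{\pi'}$.

Write $k_z=k_1k_2$ and $k_{z'}=k_1'k_2'$, where $k_2,k_2'$ are the parts composed of primes already replaced. These primes contribute the factor $1/(k_2k_2')$. Represent $x$ by an integer vector modulo $k_1k_1'$, and put $t=v_z\cdot(\theta+x)$, which is uniform modulo $k_1k_1'$. Each relevant $b$ with $k_1\mid b+q_zv_z\cdot x$ gives an integer $u=(b+q_zv_z\cdot x)/k_1$ with
$$
|(q_z/k_1)t-u|<k_2\psi.
$$
Define $t',u'$ in the same way from $z',b'$. If $v_z\ne v_{z'}$, then $t$ and $t'$ are independent modulo $k_1k_1'$, and the mean number of pairs $(u,u')$ is at most $4k_2k_2'\psi^2$. If $v_z=v_{z'}$, then $t=t'$, and $\pi\ne\pi'$ means that the reduced fractions $b/q_z$ and $b'/q_{z'}$ differ. Thus $uk_1/q_z\ne u'k_1'/q_{z'}$, and Lemma \ref{overlap} bounds the mean number of pairs by $8k_2k_2'\psi^2$. This proves \eqref{pairs}.

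The step at $p$ involves only pairs $z,z'$ with $p\mid k_z$ and $p\mid k_{z'}$. So \eqref{unpopular} and \eqref{pairs} give
$$
|\PP(F)-\PP(F^*)|\ll\psi^2n^2/s\ll L^{-2}.
$$
Combining this with \eqref{cheb} and \eqref{poisson}, we obtain
$$
\PP(F)\ll_\ve L^{-2}+L^{-1-\ve/2}+\exp(-c'L^\ve/\log L)\ll_\ve L^{-1-\ve/2}
$$
with an absolute $c'>0$. This proves \eqref{goal}, and with it Theorem \ref{th3}. \qed

\end{document}
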